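\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}^3}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title{Self-dual metrics of positive Ricci curvature\\
on $n\mathbb{CP}^2$ for $n\le 10$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
LeBrun, Nayatani and Nitta constructed self-dual metrics of positive Ricci
curvature on the connected sums $2\CP$ and $3\CP$, and asked whether such
metrics exist on $n\CP$ for $n\ge4$. We construct them for every $n\le10$.
More precisely, a LeBrun conformal class whose $n$ centres form a sufficiently
small cluster of any given shape contains a metric of positive Ricci curvature
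if and only if $n\le 10$. We also prove that every self-dual metric of positive
scalar curvature on $4\CP$ is conformal to a metric of positive Ricci curvature.
\end{abstract}

\section{Introduction}

An oriented Riemannian four-manifold is \emph{self-dual} if $W_-=0$. A compact
self-dual manifold of positive Ricci curvature is homeomorphic to $n\CP$ for
some $n\ge0$ \cite[Proposition 1.1]{LNN}. We study which $n$ occur.

\paragraph{Previous results.}
To each set $P$ of $n$ points in hyperbolic space $\HH$, LeBrun \cite{L}
associated a self-dual conformal class $C_P$ on $n\CP$. It has a circle symmetry
and contains a metric of positive scalar curvature. LeBrun, Nayatani and Nitta
\cite{LNN} proved that $C_P$ contains a metric with $\Ric>0$ when $n=2$, and
when $n=3$ and the points are close together and nearly collinear. They deduced
that every self-dual metric of positive scalar curvature on $2\CP$ is conformal
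to one with $\Ric>0$. They left existence for $n\ge4$ as an open question.

Let $s$ be the scalar curvature and $A=\frac12(\Ric-\frac s6g)$ the Schouten
tensor. Chang, Gursky and Yang \cite{CGY} (see also \cite{GV}) later proved that
a compact four-manifold with $s>0$ and $\int\sigma_2(A)>0$ is conformal to one
with $\Ric>0$. On a compact self-dual manifold, the Gauss--Bonnet and signature
formulas give
\begin{equation}\label{GB}
\int\sigma_2(A)\,dv=\frac18\int\Big(\frac{s^2}{3}-|\Ric|^2\Big)dv
=\pi^2(2\chi-3\tau),
\end{equation}
which is $\pi^2(4-n)$ on $n\CP$. Their theorem therefore covers every self-dual
metric of positive scalar curvature when $n\le3$, and does not apply when
$n\ge4$. To my knowledge, no self-dual metric with $\Ric>0$ was known on $n\CP$
for any $n\ge4$.

\paragraph{New results.} Fix a point $o\in\HH$.

\begin{theorem}\label{A}
For $1\le n\le10$, the manifold $n\CP$ admits a self-dual metric of positive
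Ricci curvature. More precisely, let $y_1,\dots,y_n\in T_o\HH$ be any distinct
vectors and put $P_\varepsilon=\{\exp_o(\varepsilon y_j)\}$. For all
sufficiently small $\varepsilon>0$, the class $C_{P_\varepsilon}$ contains a
smooth circle-invariant metric with $\Ric>0$.
\end{theorem}

The number ten is optimal for these conformal classes.

\begin{theorem}\label{B}
For each $n\ge11$ there is $\eta_n>0$ with the following property. If $P$
consists of $n$ points within distance $\eta_n$ of $o$, then $C_P$ contains no
smooth metric with $\Ric\ge0$, circle-invariant or not.
\end{theorem}

For $n=4$ no assumption on the conformal class is needed beyond the obvious one.

\begin{theorem}\label{C}
Let $(M,\bar g)$ be a compact connected self-dual manifold of positive scalar
curvature with $2\chi=3\tau$. Then $\bar g$ is conformal either to a smooth
metric with $\Ric>0$, or to a metric whose universal cover is a round cylinder
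$\R\times S^3$. In particular, every self-dual metric of positive scalar
curvature on $4\CP$ is conformal to a metric of positive Ricci curvature.
\end{theorem}

Theorem \ref{B} shows that the last sentence is false with $4$ replaced by any
$n\ge11$. We do not decide whether some other self-dual conformal class on
$n\CP$, $n\ge11$, contains a metric of positive Ricci curvature.

\paragraph{Method.}
As in \cite{LNN}, we let the centres coalesce, which produces an orbifold, and
we use the Ricci formula of that paper. The conformal factor chosen there works
on the orbifold only for $n\le3$. In Section 3 we give an explicit factor that
works for $n\le10$. In Sections 4 and 5 we show that the centres can then be
separated, in any pattern, without losing positivity. This uses a very convex
function of a Morse function, a device used in conformal geometry by Yuan
\cite{Y}. Section 6 proves Theorem \ref{B}. Section 7, which is independent of
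the rest, proves Theorem \ref{C}. It combines results of Gursky--Viaclovsky
\cite{GV} and Duncan--Nguyen \cite{DN} with a rigidity argument that uses
self-duality. The same exceptional case $\R\times S^3$ occurs in Gauduchon's
theorem on non-negative Ricci operator; see \cite[Theorem 1.3]{LNN}.

\section{The hyperbolic ansatz}

Let $h$ be the metric of $\HH$ and $P=\{p_1,\dots,p_n\}$. Let $r_j$ be the
distance from $p_j$ and $r$ the distance from $o$. Put
\[
G(r)=\tfrac12(\coth r-1)=\frac1{e^{2r}-1},\qquad
V=1+\sum_jG(r_j),\qquad \psi=d\log V .
\]
On the circle bundle over $\HH\setminus P$ with a connection form $\theta$ of
curvature $\star dV$, the metric $g_P=Vh+V^{-1}\theta^2$ is self-dual. Adding a
point $\hat p_j$ over each $p_j$ and a two-sphere $\Sigma$ at infinity gives a
compact manifold $M_P\cong n\CP$. We use the following facts from \cite{L} and
\cite[\S3]{LNN}.
\begin{itemize}
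\item[(H1)] The metric $g_P$ extends smoothly across $\hat p_j$, and $r_j$ is a
smooth function on $M_P$ near $\hat p_j$.
\item[(H2)] The metric $e^{-2r}g_P$ extends smoothly across $\Sigma$, and
$e^{-2r}$, extended by zero, is a smooth function near $\Sigma$.
\end{itemize}
(Near $\Sigma$ the smooth structure is locally that of
$S^4=(\HH\times S^1)\cup S^2$, on which $\operatorname{sech}^2r$ is smooth.)
These extensions define $C_P$.

Put $\vartheta=V^{-1}\theta$. In Sections 2--6 we regard symmetric tensors as
$4\times4$ matrices in an orthonormal coframe of $I=h+\vartheta^2$ whose last
member is $\vartheta$. For a function $f$ on $\HH\setminus P$,
\cite[Proposition 2.3]{LNN} states that the Ricci tensor of
$e^{2f}g_P=e^{2f}V\,I$ is
\begin{equation}\label{ric}
\Ric=-L_{h,\psi}f-2h+2\,df^2-2|df|^2I,
\end{equation}
where
\begin{equation}\label{L}
L_{h,\psi}f=2Ddf+(\Delta f)I+\langle\psi,df\rangle(h-\vartheta^2)
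-2\,\psi\odot df+2\star(\psi\wedge df)\odot\vartheta .
\end{equation}
Here $D$, $\Delta=\tr Dd$, $\star$ and the norms are those of $h$, and
$\alpha\odot\beta=\frac12(\alpha\otimes\beta+\beta\otimes\alpha)$.

Formula \eqref{L} defines a matrix for any three-dimensional metric $h$ and any
one-form $\psi$, with $\vartheta$ a formal fourth unit covector. The terms that
contain $\psi$ are linear in $\psi$, and their sum has eigenvalues
$\pm|\psi||df|$. As matrices,
\begin{equation}\label{chain}
L_{h,\psi}f=\varepsilon^{-2}L_{\varepsilon^{-2}h,\psi}f,\qquad
L_{h,\psi}(\Phi\circ f)=\Phi'L_{h,\psi}f+\Phi''\,(2\,df^2+|df|^2I).
\end{equation}
If $h$ is Euclidean and $\rho$ is the distance from a point, then
$Dd\rho=(h-d\rho^2)/\rho$, and so
\begin{equation}\label{flat}
L_{h,-d\rho/\rho}\,\rho=\frac3\rho\,I .
\end{equation}

When all the centres move to $o$, the potential $V$ becomes $V_0=1+nG(r)$. Write
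$x=e^{-2r}$ and $G=G(r)=x/(1-x)$. Then
\begin{equation}\label{q}
\psi_0:=d\log V_0=-q\,dr,\qquad q=\frac{2nx}{(1-x)(1+(n-1)x)} .
\end{equation}
The function $q$ is positive and increases with $n$.

\begin{lemma}\label{near}
If all $p_j$ lie within distance $\eta\le1$ of $o$, then for $r\ge2\eta$
\[
|\psi-\psi_0|\le C\eta\,(1+1/r)\,G(r),
\]
where $C$ depends only on $n$.
\end{lemma}

\begin{proof}
We have $G'=-2G(1+G)$ and $G''=4G(1+G)(1+2G)$, and $1+G$ is comparable to
$1+1/r$. For $r\ge2\eta$ we have $|r_j-r|\le\eta$ and, by triangle comparison,
$|dr_j-dr|\le C\eta/r$. Also $G(t)$ is comparable to $G(r)$ for $|t-r|\le\eta$.
Hence
\[
|V-V_0|\le C\eta\,G(1+G),\qquad |dV-dV_0|\le C\eta\,G(1+G)^2,
\]
while $V\ge(1+G)/C$ and $|\psi_0|\le CG$. Now use
$\psi-\psi_0=V^{-1}\big(dV-dV_0-(V-V_0)\psi_0\big)$.
\end{proof}

\section{A conformal factor on the limit orbifold}

\begin{lemma}\label{outer}
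There are a constant $c>0$ and a smooth function $F$, defined on an open
interval containing $[0,\infty)$, such that:
\begin{enumerate}
\item[(i)] $-1\le F'<0$ on $[0,\infty)$, and $F(r)+r$ is a smooth function of
$x=e^{-2r}\in[0,1]$;
\item[(ii)] for $1\le n\le10$ and $r>0$, the matrix \eqref{ric} with $f=F(r)$
and $\psi=\psi_0$ is at least $c\,G(r)I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a\in[\frac9{10},1)$ be a constant, to be chosen close to $1$. Put
\[
N=a-\tfrac12x^2,\qquad S=N+6x,\qquad u=N/S,
\]
and define $F$ by $F(0)=0$ and $F'(r)=-u(e^{-2r})$. A dot will denote $d/dx$.
On $[0,1]$ we have $N,S>0$ and
\[
1-u=\frac{6x}S,\qquad -\dot u=\frac{6(a+\frac12x^2)}{S^2}>0,\qquad
\frac{d}{dx}(F+r)=-\frac3S .
\]
This proves (i).

Since $Ddr=\coth r\,(h-dr^2)$ and $F''=2x\dot u$, the matrix in (ii) is
diagonal. Its eigenvalues in the radial direction, in the two directions tangent
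to the spheres about $o$, and in the fibre direction are respectively
\begin{align*}
\lambda_r&=-2-6x\dot u+(2\coth r+q)u,\\
\lambda_T&=-2-2x\dot u+(4\coth r-q)u-2u^2,\\
\lambda_\vartheta&=-2x\dot u+(2\coth r+q)u-2u^2 .
\end{align*}
We bound each from below, using $\coth r=1+2G$.

\emph{The fibre direction.} We have
$\lambda_\vartheta\ge2u(\coth r-u)\ge4uG\ge4u(1)G$.

\emph{The radial direction.} Dropping the positive term $qu$ gives
\[
\frac{\lambda_r}{G}\ge\frac4{S^2}\Big[6(1-x)(a-3x+x^2)+NS\Big].
\]
The bracket is positive at $x=1$. For $0\le x<1$ we use $N\ge a(1-x^2)$,
$S\ge a+5x$ and $a\ge\frac9{10}$. The bracket divided by $1-x$ is then at least
\[
6(a-3x+x^2)+a(1+x)(a+5x)\ge6-13x+10x^2>0 .
\]
So $\lambda_r/G$ has a positive lower bound.

\emph{The tangential directions.} Since $q$ increases with $n$, it suffices to
take $n=10$. Then
\[
\lambda_T=-2x\dot u-2(1-u)^2+\frac{12x(6x-1)}{(1-x)(1+9x)}\,u
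=\frac{12\,G}{S^2(1+9x)}\,\Pi_a(x),
\]
where
\[
\Pi_a=(a-6x+\tfrac12x^2)(1-x)(1+9x)+(6x-1)NS .
\]
Expanding, we find
\begin{align}
\Pi_1&=\tfrac x4\,\big(8-78x+220x^2-91x^3+6x^4\big),\notag\\
\Pi_a&=\Pi_1+(1-a)\big[a-(6a+8)x-28x^2+6x^3\big].\label{Pi}
\end{align}
Let $p(x)=8-78x+220x^2-91x^3$. On $[0,\frac3{10}]$ we have
$p\ge8-78x+192x^2>0$, the discriminant being $-60$. On $[\frac3{10},1]$ the
derivative $\dot p=-78+440x-273x^2$ is concave and is positive at both ends, so
$p$ increases there. Thus $\Pi_1>0$ on $(0,1]$.

For $0\le x\le\frac1{20}$ the bracket in \eqref{Pi} is at least
$0.9-0.7-0.07>0$, so $\Pi_a>0$ there. On $[\frac1{20},1]$ we have
$\Pi_a\to\Pi_1>0$ uniformly as $a\to1$. Hence we can fix $a<1$ with $\Pi_a>0$ on
all of $[0,1]$. Then $\lambda_T/G$ also has a positive lower bound.
\end{proof}

\section{A function at the scale of the cluster}

Let $y_1,\dots,y_n$ be distinct points of Euclidean $\R^3$; here $n$ is
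arbitrary. Put $\rho=|y|$, $\rho_j=|y-y_j|$ and
$\psi_*=d\log\sum_j\rho_j^{-1}$. Let $L_*$ be the operator \eqref{L} for the
Euclidean metric and the form $\psi_*$.

\begin{lemma}\label{inner}
There is a smooth function $\varphi$ on $\R^3\setminus\{y_1,\dots,y_n\}$ such
that $L_*\varphi>0$ everywhere, $\varphi=\rho$ for large $\rho$, and
$\varphi=\alpha+\beta\rho_j$ near each $y_j$, for constants $\alpha\in\R$ and
$\beta>0$.
\end{lemma}

\begin{proof}
We have $\psi_*=-d\rho_j/\rho_j+O(1)$ near $y_j$, and
$\psi_*=-d\rho/\rho+O(\rho^{-2})$ at infinity. By \eqref{flat}, we can choose
$0<\delta<R$ so that $L_*\rho_j>0$ for $0<\rho_j\le\delta$ and $L_*\rho>0$ for
$\rho\ge R$. We also require the balls $\{\rho_j\le\delta\}$ to be disjoint and
contained in $\{\rho<R\}$. Let
\[
\Omega=\{\rho\le R,\ \rho_j\ge\delta\text{ for all }j\}.
\]

Choose a Morse function $\varphi_0:\Omega\to[\delta,R]$ that equals $\rho_j$
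near the $j$th inner boundary sphere and $\rho$ near the outer one. Since
$\Omega$ is connected and the outer boundary is nonempty, all critical points of
index $3$ can be cancelled without changing $\varphi_0$ near the boundary
(\cite[Theorem 8.1]{M}, applied to $-\varphi_0$). Do so, and extend $\varphi_0$
outside $\Omega$ by $\rho_j$ and $\rho$.

At each critical point the Hessian is now nondegenerate and has a positive
eigenvalue. Every element of $GL^+(3,\R)$ is the derivative at that point of a
diffeomorphism that fixes the point and is supported in a small ball about it.
After composing $\varphi_0$ with such diffeomorphisms, we may assume that the
Hessian at each critical point is $\operatorname{diag}(5,\pm1,\pm1)$. At such a
point the first-order terms of \eqref{L} vanish and $\Delta\varphi_0\ge3$, so
\[
L_*\varphi_0=2Dd\varphi_0+(\Delta\varphi_0)I\ge I .
\]
Thus $L_*\varphi_0>0$ outside a compact set $K\subset\Omega$ on which
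$d\varphi_0\ne0$.

Choose $\Lambda>0$ with $L_*\varphi_0+\Lambda|d\varphi_0|^2I>0$ on $K$. Choose a
smooth function $\Phi$ with $\Phi'>0$ and $\Phi''\ge0$ that satisfies
$\Phi''=\Lambda\Phi'$ on $[\delta,R]$ and is affine on $(-\infty,\delta/2]$ and
on $[R+1,\infty)$. By \eqref{chain}, $L_*(\Phi\circ\varphi_0)>0$ everywhere.
Dividing $\Phi\circ\varphi_0$ by $\Phi'(R+1)$ and adding a constant gives
$\varphi$.
\end{proof}

\section{Proof of Theorem \ref{A}}

Let $n\le10$ and $p_j=\exp_o(\varepsilon y_j)$. Identify $\R^3=T_o\HH$ with
$\HH$ by $y\mapsto\exp_o(\varepsilon y)$, so that $r=\varepsilon\rho$. As
$\varepsilon\to0$, the metrics $h_\varepsilon=\varepsilon^{-2}h$ converge
smoothly on compact sets to the Euclidean metric. Therefore
\begin{equation}\label{conv}
r_j/\varepsilon\to\rho_j,\qquad
\varepsilon V\to\tfrac12\textstyle\sum_j\rho_j^{-1},\qquad \psi\to\psi_*
\end{equation}
smoothly on compact subsets of $\R^3\setminus\{y_1,\dots,y_n\}$.

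Take $F$ and $\varphi$ from Lemmas \ref{outer} and \ref{inner}, and put
$b=-F'(0)>0$. Fix cutoff functions $\chi_j(y)$, equal to $1$ near $y_j$ and
supported in small disjoint balls on which $\varphi=\alpha+\beta\rho_j$. Define
\[
\varphi_\varepsilon=\varphi+\beta\sum_j\chi_j\cdot(r_j/\varepsilon-\rho_j),
\qquad f=F(\varepsilon\varphi_\varepsilon),\qquad g=e^{2f}g_{P_\varepsilon}.
\]
The functions $\varphi_\varepsilon$ are uniformly bounded below, so $f$ is
defined for small $\varepsilon$. Near $p_j$ we have
$f=F(\varepsilon\alpha+\beta r_j)$, and for large $\rho$ we have $f=F(r)$. By
(H1), (H2) and Lemma \ref{outer}(i), $g$ extends to a smooth circle-invariant
metric in $C_{P_\varepsilon}$. We check its Ricci tensor in three regions. All
constants below are independent of $\varepsilon$.

\emph{The outer region $\rho\ge R_1$.} If $R_1$ is large, then $f=F(r)$ here and
$|df|\le1$. Apply Lemma \ref{outer}(ii), and Lemma \ref{near} with
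$\eta=\varepsilon\max_j|y_j|$. This gives
\[
\Ric\ge\big(cG-|\psi-\psi_0|\big)I\ge\big(c-C(\varepsilon+1/R_1)\big)G\,I .
\]
Fix $R_1$ so large that, for all small $\varepsilon$,
\begin{equation}\label{r1}
\Ric\ge\tfrac c2\,G\,I\qquad\text{for }\rho\ge R_1 .
\end{equation}

\emph{The regions $0<r_j\le\delta_1\varepsilon$.} If $\delta_1$ is small, then
$f=F(\varepsilon\alpha+\beta r_j)$ here, and the other centres are at distance
at least $\varepsilon/C$. Hence
\[
\frac1{2r_j}\le V=\frac1{2r_j}+O(\varepsilon^{-1}),\qquad
dV=-\frac{dr_j}{2r_j^2}+O(\varepsilon^{-2}),
\]
and so $\psi=-dr_j/r_j+O(\varepsilon^{-1})$. Also
$Ddr_j=(h-dr_j^2)/r_j+O(1)$. The computation \eqref{flat} now gives
\[
\Ric=-\frac{3\beta F'(\varepsilon\alpha+\beta r_j)}{r_j}\,I+O(\varepsilon^{-1}),
\]
with an error constant that stays bounded as $\delta_1$ decreases. For small
$\varepsilon$ we have $-F'\ge2b/3$ here. So we can fix $\delta_1>0$ such that,
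for all small $\varepsilon$,
\begin{equation}\label{r2}
\Ric\ge\frac{\beta b}{r_j}\,I\qquad\text{for }0<r_j\le\delta_1\varepsilon .
\end{equation}

\emph{The remaining region.} For small $\varepsilon$ it lies in the fixed
compact set $\{\rho\le R_1,\ \rho_j\ge\delta_1/2\text{ for all }j\}$. On this
set $f/\varepsilon\to-b\varphi$ smoothly, because $F(0)=0$. In particular
$|df|_h=|d(f/\varepsilon)|_{h_\varepsilon}$ is bounded. By \eqref{ric},
\eqref{chain} and \eqref{conv},
\[
\varepsilon\Ric=-L_{h_\varepsilon,\psi}(f/\varepsilon)+O(\varepsilon)
\longrightarrow b\,L_*\varphi>0
\]
uniformly. So $\Ric>0$ here for small $\varepsilon$.

It remains to consider $\Sigma$ and the points $\hat p_j$. Fix a small
$\varepsilon$ and recall that $g=e^{2f}V\,I$. By \eqref{r1} and \eqref{r2}, the
eigenvalues of $\Ric$ with respect to $g$ are at least $cG/(2e^{2f}V)$ near
$\Sigma$, and at least $\beta b/(e^{2f}r_jV)$ near $\hat p_j$. Both expressions
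have positive limits, since $G\sim e^{-2r}$ and $V\to1$ at $\Sigma$, and
$r_jV\to\frac12$ at $\hat p_j$. By continuity, $\Ric>0$ on all of $n\CP$. \qed

\section{Proof of Theorem \ref{B}}

\emph{Step 1: an integral inequality.} Suppose that $C_P$ contains a metric
$e^{2\omega}\bar g$ with $\Ric\ge0$, where $\bar g\in C_P$ is circle-invariant.
With all operators taken with respect to $\bar g$,
\begin{equation}\label{conf}
\Ric(e^{2\omega}\bar g)=\Ric(\bar g)-2\nabla d\omega-(\Delta\omega)\bar g
+2\big(d\omega^2-|d\omega|^2\bar g\big).
\end{equation}
Evaluated on any fixed vector, the right side is concave in $\omega$. So
averaging $\omega$ over the circle action preserves $\Ric\ge0$. We may therefore
assume that the metric is $e^{2f}g_P$, with $f$ a function on $\HH\setminus P$.

By (H2), $f+r$ is smooth on $M_P$ near $\Sigma$. The horizontal lift of
$\partial_r$ has length $O(e^{-r})$ in a smooth metric on $M_P$. Hence
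\[
v:=1+\partial_rf\to0\quad\text{uniformly as }r\to\infty .
\]

Consider a sphere about $o$ that encloses $P$, and let $d_T$ and $\Delta_T$ be
its differential and its Laplacian. Half the trace of \eqref{ric} over its
tangent plane is
\[
-2-f_{rr}-\big(4\coth r+\psi(\partial_r)\big)f_r-2f_r^2-2\Delta_Tf-|d_Tf|^2
\ \ge0 .
\]
(The tangential part of $\psi$ cancels.) Write $\langle\cdot\rangle$ for the
average over the sphere, and put $k=-(8G+\psi(\partial_r))/(2x)$. Averaging the
inequality and dividing by $2x$ gives
\[
\big\langle\,\dot v-v^2/x-k(1-v)\,\big\rangle\ge0 ,
\]
where the dot is again $\partial/\partial x$.

Let $\zeta(x)$ be smooth on $[0,1]$ and vanish for $x\ge x_1$, where $x_1<1$ and
the sphere $\{x=x_1\}$ encloses $P$. Multiply by $\zeta^2$ and integrate by
parts. There is no boundary term at $x=0$, since $v\to0$. Using
\[
-2\zeta v\,(\dot\zeta-\tfrac12k\zeta)-\zeta^2v^2/x
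\le x\,(\dot\zeta-\tfrac12k\zeta)^2,
\]
we obtain a necessary condition that does not involve $f$:
\begin{equation}\label{nec}
\int_0^{1}\big\langle\,x(\dot\zeta-\tfrac12k\zeta)^2-k\zeta^2\,\big\rangle\,dx
\ge0 .
\end{equation}

\emph{Step 2: a test function.} Put $m=n-1$ and $w=(1-x)^3(1+mx)$. By \eqref{q},
replacing $\psi$ by $\psi_0$ replaces $k$ by
\[
k_0=\frac m{1+mx}-\frac3{1-x}=\frac{\dot w}w .
\]
For $k=k_0$ and $\zeta=\sqrt w\,z$, the integral in \eqref{nec} is
\[
Q_m(z)=\int_0^1\big(xw\dot z^2-\dot wz^2\big)\,dx .
\]
Take $z=1+4t^4$, where $t=1-x$. For $m=10$ we have $w=t^3(11-10t)$, and
\begin{align*}
Q_{10}(z)&=256\int_0^1t^9(1-t)(11-10t)\,dt+\int_0^1(33t^2-40t^3)(1+4t^4)^2dt\\
&=\frac{1024}{165}-\frac{139}{21}=-\frac{159}{385}<0 .
\end{align*}
The quantity $Q_m(z)$ is affine in $m$, and $Q_0(z)>0$ because $\dot w\le0$ when
$m=0$. Hence $Q_m(z)<0$ for all $m\ge10$.

Fix $n\ge11$. Since $w=O(t^3)$, cutting $z$ off between $t=\delta$ and
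$t=2\delta$ changes $Q_m(z)$ by $O(\delta^2)$. We thus obtain a function
$\zeta$, vanishing for $x\ge x_1=1-\delta$, for which the integral \eqref{nec}
with $k=k_0$ is negative. If $P$ lies within a small distance $\eta$ of $o$,
then Lemma \ref{near} gives $|k-k_0|\le C(n,x_1)\,\eta$ for $0<x\le x_1$. So
\eqref{nec} fails once $\eta$ is small enough. \qed

\section{Proof of Theorem \ref{C}}

Let $\Gamma_2^+=\{\sigma_1>0,\ \sigma_2>0\}$, and let
$A^t=\frac12(\Ric-\frac{t}{6}sg)$. Eigenvalues of these tensors are taken with
respect to the metric. We use the following results for a compact connected
four-manifold $(M,\bar g)$. Theorem numbers refer to the arXiv versions.

\begin{itemize}
\item[(GV)] \cite[Propositions 3.1, 4.1 and \S5]{GV}. Suppose that $\bar g$ has
positive scalar curvature and $\int\sigma_2(A)=0$. Then for all $t<1$ close to
$1$ there is a smooth metric $e^{-2u_t}\bar g$ with $A^t\in\Gamma_2^+$, and
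$|du_t|_{\bar g}$ is bounded independently of $t$.
\item[(DN1)] \cite[Theorem 1.1(2)]{DN}. Suppose that some continuous conformal
metric has $A\in\overline{\Gamma_2^+}$ in the viscosity sense. Then either some
smooth conformal metric has $A\in\Gamma_2^+$, or some $C^{1,1}$ conformal metric
has $A\in\partial\Gamma_2^+$ almost everywhere.
\item[(DN2)] \cite[Theorem 1.14 with $\alpha=0$, and Remark 2.2]{DN}. Suppose
that a $C^{1,1}$ conformal metric has $\Ric\ge0$ almost everywhere. Then either
its least Ricci eigenvalue vanishes almost everywhere, or some smooth conformal
metric has $\Ric>0$.
\end{itemize}
For a metric $e^{-2u}\bar g$, the viscosity condition in (DN1) means that
$A(e^{-2\phi}\bar g)\in\overline{\Gamma_2^+}$ at every point where a $C^2$
function $\phi$ touches $u$ from above.

Let $(M,\bar g)$ be as in Theorem \ref{C}, so that $\int\sigma_2(A)=0$ by
\eqref{GB}. Assume that no smooth conformal metric has $\Ric>0$.

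\medskip
\emph{Step 1: a degenerate metric.} Add constants to the functions in (GV) so
that $\max u_t=0$. Along a sequence $t\to1$ they converge uniformly to a
function $u$. Suppose that $\phi$ touches $u$ from above at $p$. We may assume
that the contact is strict. Then $\phi-u_t$ has a local minimum at points
$p_t\to p$. There the gradients agree and the Hessians are ordered, so
$A^t(e^{-2\phi}\bar g)\ge A^t(e^{-2u_t}\bar g)$. Hence
$A^t(e^{-2\phi}\bar g)\in\Gamma_2^+$ at $p_t$. Letting $t\to1$ verifies the
hypothesis of (DN1).

The first alternative of (DN1) contradicts $\int\sigma_2(A)=0$. So there is a
$C^{1,1}$ metric $g=e^{2\omega}\bar g$ with
\begin{equation}\label{deg}
s\ge0,\qquad|\Ric|^2=s^2/3
\end{equation}
almost everywhere. If $\mu$ is a Ricci eigenvalue, the Cauchy--Schwarz
inequality gives $s^2/3\ge\mu^2+(s-\mu)^2/3$. Thus $0\le\mu\le s/2$, and if
$\mu=0$ the other three eigenvalues are equal. By (DN2), the least eigenvalue
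vanishes almost everywhere:
\begin{equation}\label{pde}
\lambda_{\min}\big(\bar g^{-1}\Ric(e^{2\omega}\bar g)\big)=0 .
\end{equation}

\medskip
\emph{Step 2: regularity.} By \eqref{conf}, in local coordinates $\xi$ equation
\eqref{pde} reads $\mathcal F(\xi,\partial^2\omega)=0$, where
\[
\mathcal F(\xi,X)=\lambda_{\max}\Big(\bar g^{-1}\big(2X+(\tr_{\bar g}X)\bar g
+B(\xi)\big)\Big).
\]
Here $B$ collects the lower-order terms, and it is Lipschitz because $d\omega$
is. The operator $\mathcal F$ is convex in $X$. It is uniformly elliptic because
of the trace term, and it satisfies
$|\mathcal F(\xi,X)-\mathcal F(\xi',X)|\le C|\xi-\xi'|(1+|X|)$. A $C^{1,1}$
function that solves the equation almost everywhere is a viscosity solution. The
Evans--Krylov theorem and Caffarelli's perturbation theorem
\cite[Theorems 6.6 and 8.1]{CC} therefore give $\omega\in C^{2,\gamma}$ for some
$\gamma>0$. In particular \eqref{deg} and \eqref{pde} hold everywhere.

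Put $\lambda=s/3$, a continuous function on $M$. The open set $U=\{\lambda>0\}$
is nonempty, because the Yamabe constant is positive. On $U$ the Ricci
eigenvalues are $(0,\lambda,\lambda,\lambda)$. The least one is simple, so
\eqref{pde} is a smooth elliptic equation near the solution there. Schauder
theory shows that $g$ is smooth on $U$. Thus, locally on $U$, there is a smooth
unit vector field $\nu$, identified with its dual one-form, such that
\[
\Ric=\lambda(g-\nu\otimes\nu),\qquad A=\tfrac\lambda4(g-2\nu\otimes\nu).
\]

\medskip
\emph{Step 3: self-duality determines $\nabla\nu$.} We work on $U$ with the
metric $g$. Put $\ell=\log\lambda$. Take an oriented orthonormal frame
$e_0=\nu,e_1,e_2,e_3$. Let $i,j,k,l$ run from $1$ to $3$, and write
$\ell_0=\nu(\ell)$, $\ell_i=e_i(\ell)$ and $\nu_{ij}=(\nabla_{e_i}\nu)(e_j)$.

The contracted Bianchi identity says that
$\dv\big(\lambda(g+2\nu\otimes\nu)\big)=0$. Its component orthogonal to $\nu$ is
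\begin{equation}\label{acc}
\nabla_\nu\nu=-\tfrac12(\nabla\ell-\ell_0\nu).
\end{equation}
The Cotton tensor is a constant multiple of the divergence of $W$. Since
$W_-=0$, each two-form
\[
\kappa_j(X,Y)=\tfrac4\lambda\big[(\nabla_XA)(Y,e_j)-(\nabla_YA)(X,e_j)\big]
\]
is therefore self-dual. Differentiating $A$ gives
\[
\kappa_j(e_0,e_i)=\ell_0\delta_{ij}+2\nu_{ij},\qquad
\kappa_j(e_k,e_l)=\ell_k\delta_{lj}-\ell_l\delta_{kj}.
\]
Self-duality means that
$\kappa_j(e_0,e_i)=\frac12\sum_{k,l}\epsilon_{ikl}\,\kappa_j(e_k,e_l)$, that is,
\begin{equation}\label{shear}
2\nu_{ij}=-\ell_0\delta_{ij}-\sum_k\epsilon_{ijk}\ell_k .
\end{equation}
From \eqref{acc} and \eqref{shear} we obtain
\begin{equation}\label{first}
|\nabla\nu|\le C|d\ell|,\qquad \dv\nu=-\tfrac32\ell_0,\qquad
d\nu=-\tfrac12\,\nu\wedge d\ell-\star(\nu\wedge d\ell).
\end{equation}

\medskip
\emph{Step 4: the maximum principle.} Write $\approx$ for equality up to terms
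bounded by a universal constant times $|d\ell|^2$, and put
$H=\nabla d\ell(\nu,\nu)$. By the Ricci identity, \eqref{acc} and \eqref{first},
\[
0=\Ric(\nu,\nu)=\dv(\nabla_\nu\nu)-\nu(\dv\nu)-\tr(\nabla\nu\circ\nabla\nu)
\approx-\tfrac12(\Delta\ell-H)+\tfrac32H .
\]
Thus $\Delta\ell\approx4H$.

Next apply $d$ to the last identity in \eqref{first}. This gives
$d\star(\nu\wedge d\ell)=-\frac12d\nu\wedge d\ell\approx0$, so the divergence of
$\nu\wedge d\ell$ is $\approx0$. Contracting it with $\nu$, we get
\[
0\approx\nu^b\nabla^a(\nu_a\nabla_b\ell-\nu_b\nabla_a\ell)\approx H-\Delta\ell .
\]
The two relations together give $\Delta\ell\approx0$, that is,
\[
|\Delta\ell|\le C|d\ell|^2\qquad\text{on }U .
\]

The continuous function $\lambda$ attains a positive maximum on $M$, and every
maximum point lies in $U$. Apply the strong maximum principle to
$\Delta\ell+g(C\nabla\ell,\nabla\ell)\ge0$. It shows that the set of maximum
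points is open. This set is also closed, so $\lambda$ is constant and $U=M$.

By \eqref{first}, $\nu$ is parallel. By the de Rham theorem, the universal cover
of $(M,g)$ is the product of $\R$ with a complete simply connected Einstein
three-manifold of positive scalar curvature, which is a round sphere. This
proves the dichotomy.

Finally, $4\CP$ has $\chi=6$ and $\tau=4$. It is compact and simply connected,
so it is not covered by $\R\times S^3$. \qed

\end{document}
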